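\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Ar}{\mathcal A^r}
\newcommand{\Lr}{\mathcal L^r}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the extent of automatic regularity of derivations]
{On the extent of automatic regularity of derivations\\ from algebras of regular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that only three of the hypotheses in Blanco's theorem on the automatic regularity of derivations are needed, and that none of the three can be omitted. In particular, if the atoms of a Banach lattice $X$ form a shrinking basis, then every bounded derivation from $\Ar(X)$ into any Banach lattice module is regular. We also give a non-atomic version, and determine the finite sums $X$ of the spaces $\ell_p$ and $c_0$ for which all bounded derivations from $\Lr(X)$ into dual Banach lattice modules are regular.
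\end{abstract}

\maketitle

\section{Introduction}

A bounded operator between Banach lattices need not be regular, that is, a linear combination of positive operators. The classical conditions that force regularity, beginning with those of Kantorovich and Vulikh \cite{KV}, are severe restrictions on one of the two lattices. When the domain is a Banach lattice algebra, one may hope to replace them by an algebraic identity satisfied by the operator.

Blanco has pursued this idea for the algebra $\Lr(X)$ of regular operators on a Banach lattice $X$ and for its ideals, such as the closure $\Ar(X)$ of the finite-rank operators. He treated first homomorphisms (see the references in \cite{Bl}) and then derivations. His main result on the latter, \cite[Theorem~3.4]{Bl}, concerns a lattice $X$ with a basis of atoms, with basis projections $e_n$, a closed Riesz algebra ideal $\A$ of $\Lr(X)$, and a dual Banach lattice $\A$-module $\Y$. It states that every bounded derivation $D:\A\to\Y$ is regular, provided that
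\begin{enumerate}
\item the basis is shrinking;
\item $\A\A=\A$;
\item $\sup_n e_nay=ay$ and $\sup_n yae_n=ya$ for $a\in\A_+$ and $y\in\Y_+$;
\item $X$ is an unconditional sum of lattices satisfying, uniformly, a weak form of subsymmetry called $(\star)$;
\item the projections on $\Y$ given by $y\mapsto\sup_ne_ny$ and $y\mapsto\sup_nye_n$ $(y\ge0)$ have weak*-closed ranges;
\item one of three further conditions holds: certain sequences in $\Y$ have no $c_0$-subsequence; or $X$ is reflexive and the spaces $e_n\Y e_n$ are finite-dimensional; or all bounded derivations $\Ar(X)\to\Y$ are inner.
\end{enumerate}
This theorem and its non-atomic extension \cite[Theorem~4.1]{Bl} are the closest earlier results that we know of.

Our main result, Theorem~\ref{main}, removes (4), (5) and (6). It also replaces dual modules by modules with the Levi property, a possibility raised in \cite{Bl}. For $\A=\Ar(X)$ no condition on the module remains, not even order completeness. There is a counterpart for every Banach lattice $X$ such that $\Ar(X)$ has a bounded approximate identity.

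One might now expect that bounded derivations from $\Ar(X)$ or $\Lr(X)$ into dual Banach lattice modules are always regular. This is false for both algebras, and each of the hypotheses (1), (2) and (3) is needed even when the other two hold. For $\Lr(X)$ the failure occurs among classical spaces. If $X$ is a finite sum of distinct spaces taken from $\ell_p$ $(1\le p<\infty)$ and $c_0$, then all such derivations on $\Lr(X)$ are regular exactly when there is a single summand or $X$ is reflexive (Theorem~\ref{class}). The non-regular derivations can be taken to factor through $\Lr(X)/\Ar(X)$. So the obstruction presented by such quotients, asked about after \cite[Theorem~3.1]{Bl}, is a real one.

The positive results rest on one inequality, Lemma~\ref{key}. It is proved by averaging over a finite group, a device familiar from Johnson's work on amenability \cite{Jo}. The reduction to single matrix entries is already present in \cite[Theorem~3.1]{Bl}. The example for (1) uses graphs of large girth, which are known to obstruct approximation in other settings (see \cite{Wi}).

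The note is organized as follows. Section~2 fixes terminology. Sections~3 and~4 contain the positive results in the atomic and non-atomic cases. Section~5 deals with $\Lr(X)$ when nothing is assumed about the dual module, and shows that (2) and (3) are needed. Section~6 does the same for (1).

\section{Background and terminology}

Scalars may be real or complex. We refer to \cite{MN} for Banach lattices. We write $X'$ for the dual of $X$, $t'$ for the adjoint of $t$, and $f\otimes x$ for the operator $\xi\mapsto f(\xi)x$. The symbol $\E$ denotes the average over all choices of the signs $\eps$ appearing in a formula.

The algebra $\Lr(X)$ always carries the regular norm, and $\Ar(X)$ is the closure in it of the finite-rank operators. A \textbf{Riesz subalgebra} of $\Lr(X)$ is a subalgebra which contains the real part and the modulus of each of its elements. The algebra $\Ar(X)$ is always one (see \cite[Section~2]{Bl}), and it is contained in every non-zero closed algebra ideal of $\Lr(X)$.

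Let $\A$ be a Banach lattice algebra. A \textbf{Banach lattice $\A$-module} is a Banach lattice $\Y$ which is a Banach $\A$-bimodule in which products of positive elements are positive. Then $|ay|\le|a||y|$ and $|ya|\le|y||a|$. Throughout, $M\ge1$ is a bound for the norms of the two module products. The module is \textbf{dual} if it is the dual of a Banach lattice module, with the adjoint actions. A \textbf{derivation} is a linear map $D:\A\to\Y$ with $D(ab)=aD(b)+D(a)b$.

A Banach lattice has the \textbf{Levi property} if every norm-bounded, upward directed set $S$ of positive elements has a supremum. It is then order complete, and there is a constant $\kappa$ such that always $\|\sup S\|\le\kappa\sup_{y\in S}\|y\|$. (Otherwise one could add up directed sets of norm at most $2^{-n}$ whose suprema have norm at least $n$.) Dual Banach lattices have the Levi property with $\kappa=1$.

For a bounded operator $T$ between Banach lattices, put
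\[
\nu(T):=\sup\Big\{\Big\|\sum_{k=1}^n|Tt_k|\Big\| : n\in\mathbb N,\ t_k\ge0,\ \Big\|\sum_{k=1}^nt_k\Big\|\le1\Big\}.
\]
This quantity is subadditive, and $\nu(STR)\le\|S\|\nu(T)\|R\|$ for positive $S$ and $R$. In a module, the maps $t\mapsto yt$ and $t\mapsto ty$ have $\nu\le M\|y\|$, and multiplying the values of a map by $a\in\A$ increases $\nu$ by a factor of at most $M\|a\|$. The following facts are standard.

\begin{lem}\label{nu}
Let $T:X\to Y$ be a bounded operator between Banach lattices.
\begin{itemize}
\item[(i)] If $T$ is regular, then $\nu(T)<\infty$. The converse holds if $Y$ has the Levi property.
\item[(ii)] Suppose $\nu(T_\alpha)\le C$ and $T_\alpha t\to Tt$ for all $t$ in a dense subspace of $X$. Here either $Y$ has the Levi property and the convergence is in order, or $Y$ is a dual lattice and the convergence is weak*. Then $\nu(T)\le2\kappa C$.
\end{itemize}
\end{lem}

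\begin{proof}
(i) The first statement is clear. Given $a\ge0$, the sums $\sum_k|Tt_k|$ with $t_k\ge0$ and $\sum_kt_k=a$ form an upward directed set, by the Riesz decomposition property. If $\nu(T)<\infty$, this set has a supremum, which dominates $|Tt|$ for $0\le t\le a$. Thus $T$ is order bounded, and hence regular.

(ii) Splitting each $t_k$ into four positive parts gives $\|\sum_k|T_\alpha t_k|\|\le2C\|\sum_k|t_k|\|$ for arbitrary $t_k$. If $|y-y_\alpha|\le z_\alpha\downarrow0$, then $|y_\alpha|\ge(|y|-z_\alpha)^+\uparrow|y|$, so $\|y\|\le\kappa\sup_\alpha\|y_\alpha\|$. In a dual lattice, the function $(y_k)\mapsto\|\sum_k|y_k|\|$ is weak* lower semicontinuous. In either case $\|\sum_k|Tt_k|\|\le2\kappa C\|\sum_k|t_k|\|$ on the dense subspace, and so everywhere.
\end{proof}

Part (ii) also covers iterated weak* limits, since these are limits of single nets.

In the counterexamples we shall construct derivations $D_m:\A\to\Y_m$ into dual modules with $M=1$, such that $\nu(D_m)/\|D_m\|\to\infty$. This suffices: the $\ell_\infty$-sum of the $\Y_m$ is a dual Banach lattice module, and
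\begin{equation}\label{glue}
D(t):=\big(D_m(t)/\|D_m\|\big)_m
\end{equation}
is a bounded derivation with $\nu(D)=\infty$.

\section{The atomic case}

We begin with an inequality valid in every Banach lattice algebra.

\begin{lem}\label{key}
Let $D:\A\to\Y$ be a bounded derivation into a Banach lattice module. Let $(u_i)$, $(a_{ij})$ and $(v_j)$ be finite families in $\A$, and put $u:=\sum_i|u_i|$, $a:=\sum_{i,j}|a_{ij}|$ and $v:=\sum_j|v_j|$. Then
\[
\Big\|\sum_{i,j}|D(u_ia_{ij}v_j)|\Big\|\le3M^2\|D\|\,\|u\|\,\|a\|\,\|v\|.
\]
\end{lem}

\begin{proof}
Let $z_1:=\E|D(\sum_l\eps_lu_l)|$, so that $\|z_1\|\le\|D\|\|u\|$. Since $D(u_i)=\E\,\eps_iD(\sum_l\eps_lu_l)$, we have $|D(u_i)|\le z_1$ for every $i$. In the same way we find $z_2$ dominating all the $|D(a_{ij})|$ and $z_3$ dominating all the $|D(v_j)|$, with $\|z_2\|\le\|D\|\|a\|$ and $\|z_3\|\le\|D\|\|v\|$. By the derivation identity,
\[
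\begin{split}
\sum_{i,j}|D(u_ia_{ij}v_j)|
&\le\sum_{i,j}\big(z_1|a_{ij}||v_j|+|u_i|z_2|v_j|+|u_i||a_{ij}|z_3\big)\\
&\le z_1av+uz_2v+uaz_3 .
\end{split}
\]
Taking norms completes the proof.
\end{proof}

For the rest of this section, $X$ is a Banach lattice which is the closed linear span of its normalized positive atoms $(x_i)_{i\in I}$. Let $(x_i^*)$ be the biorthogonal functionals. We call $(x_i)$ \textbf{shrinking} if they span a dense subspace of $X'$. Put $q_{ij}:=x_j^*\otimes x_i$, $q_i:=q_{ii}$, and $e_F:=\sum_{i\in F}q_i$ for finite $F\subseteq I$.

Let $\A_0$ be the closed linear span of the $q_{ij}$, a Riesz subalgebra of $\Lr(X)$. It contains $te_F$ for every $t\in\Lr(X)$, and it equals $\Ar(X)$ when $(x_i)$ is shrinking.

\begin{prop}\label{A0}
Let $D$ be a bounded derivation from $\A_0$ into a Banach lattice module $\Y$. There is a positive operator $S:\A_0\to\Y$ such that $|D(t)|\le S|t|$ $(t\in\A_0)$ and $\|S\|\le3M^2\|D\|$. In particular, $D$ is regular and $\nu(D)\le3M^2\|D\|$.
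\end{prop}

\begin{proof}
Define $S$ on the linear span of the $q_{ij}$ by $S(q_{ij}):=|D(q_{ij})|$. If $t=e_Fte_F$, then both $|St|$ and $|D(t)|$ are at most
\[
S|t|=\sum_{i,j\in F}|D(q_itq_j)|.
\]
By Lemma~\ref{key} with $u_i=q_i$, $a_{ij}=q_itq_j$ and $v_j=q_j$, this sum has norm at most $3M^2\|D\|\|t\|$. Now extend $S$ by continuity.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $X$ be a Banach lattice which is the closed span of its atoms. Let $\A$ be a closed Riesz subalgebra of $\Lr(X)$ containing $\Ar(X)$, and let $\Y$ be a Banach lattice $\A$-module with the Levi property. Suppose that
\begin{itemize}
\item[(a)] $(x_i)$ is shrinking;
\item[(b)] the linear span of $\A\A$ is dense in $\A$;
\item[(c)] $\sup_Fe_Fay=ay$ and $\sup_Fyae_F=ya$ $(a\in\A_+,\ y\in\Y_+)$.
\end{itemize}
Then every bounded derivation $D:\A\to\Y$ is regular, and $\nu(D)\le24\kappa M^3\|D\|$.
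\end{thm}

\begin{rem}
If any one of (a), (b) and (c) is omitted, the theorem fails, even for separable $X$, a closed Riesz algebra ideal $\A$ and a dual module $\Y$. See Corollary~\ref{bc} and Theorem~\ref{nonshr}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $t\in\A$ we have
\[
e_FD(t)=D(e_Ft)-D(e_F)t,\qquad D(t)e_F=D(te_F)-tD(e_F).
\]
By (a), both $t\mapsto e_Ft$ and $t\mapsto te_F$ are positive contractions from $\A$ into $\A_0$. Hence Proposition~\ref{A0} shows that the two displayed maps have $\nu\le4M^2\|D\|$. Consequently
\[
D_F(t):=e_FD(t)+D(t)e_F-e_FD(t)e_F
\]
satisfies $\nu(D_F)\le12M^3\|D\|$.

Let $a,b\in\A_+$. Expanding $D(ab)$ gives
\begin{equation}\label{error}
\begin{split}
D(ab)-D_F(ab)={}&(a-e_Fa)\big(D(b)-D(b)e_F\big)\\
&+\big(D(a)-e_FD(a)\big)(b-be_F).
\end{split}
\end{equation}
By the Levi property, we may put $y:=|D(b)|+\sup_F|D(b)|e_F$ and $z:=|D(a)|+\sup_Fe_F|D(a)|$. Then
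\[
|D(ab)-D_F(ab)|\le(ay-e_Fay)+(zb-zbe_F),
\]
and the right-hand side decreases to $0$ by (c). So $D_F(t)\to D(t)$ in order for every $t$ in the span of $\A\A$. The theorem follows from (b) and Lemma~\ref{nu}.
\end{proof}

More can be said for the smallest and the largest algebras. The next corollary contains \cite[Corollaries~3.7, 3.8 and~3.10]{Bl}.

\begin{cor}
Let $X$ be the closed span of its atoms.
\begin{itemize}
\item[(i)] If $(x_i)$ is shrinking, every bounded derivation from $\Ar(X)$ into any Banach lattice module is regular.
\item[(ii)] Let $\Y$ be a Banach lattice $\Lr(X)$-module with the Levi property, such that $\sup_Fye_F=y\,\id$ $(y\in\Y_+)$. Then every bounded derivation $\Lr(X)\to\Y$ is regular, whether or not $(x_i)$ is shrinking.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is Proposition~\ref{A0}. For (ii), note that the bound on $\nu$ for the maps $t\mapsto D(t)e_F$ did not use (a). These maps converge in order to $t\mapsto D(t)\,\id$, which is therefore regular. Finally, $D(t)=D(t)\,\id+tD(\id)$.
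\end{proof}

\section{The non-atomic case}

In this section $X$ is an arbitrary Banach lattice. An approximate identity takes the place of the projections $e_F$. It need not consist of projections, or of positive operators.

\begin{thm}\label{nonatomic}
Suppose $\Ar(X)$ has a bounded two-sided approximate identity $(e_\alpha)$.
\begin{itemize}
\item[(i)] Every bounded derivation from $\Ar(X)$ into a Banach lattice module with the Levi property is regular.
\item[(ii)] Let $\A\supseteq\Ar(X)$ be a closed Riesz subalgebra of $\Lr(X)$ in which $\A\A$ has dense span. Let $\Y$ be a dual Banach lattice $\A$-module in which $e_\alpha ay\to ay$ and $yae_\alpha\to ya$ weak* $(a\in\A,\ y\in\Y)$. Then every bounded derivation $\A\to\Y$ is regular.
\end{itemize}
\end{thm}

The hypothesis on $X$ holds for $L_p(\mu)$, where $\mu$ is a probability measure and $1\le p<\infty$: take the conditional expectations associated with finite partitions. It also holds for all the lattices in \cite[Corollary~4.4]{Bl}. The theorem will follow from an estimate which needs no hypothesis on $X$.

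\begin{prop}\label{local}
Let $D$ be a bounded derivation from $\Ar(X)$ into a Banach lattice module. For all positive $u,v,t_1,\dots,t_n\in\Ar(X)$,
\[
\Big\|\sum_k|D(ut_kv)|\Big\|\le3M^2\|D\|\,\|u\|\,\Big\|\sum_kt_k\Big\|\,\|v\|.
\]
\end{prop}

\begin{proof}
Let $\mathcal C$ be the cone of finite sums of operators $f\otimes x$ with $f,x\ge0$. We need two facts about it.

First, the sums $\sum_lf_l\otimes x_l\in\mathcal C$ with pairwise disjoint $f_l$ are dense in $\Ar(X)_+$. Indeed, by Freudenthal's spectral theorem in $X'$, any $b\in\Ar(X)_+$ can be approximated by operators $s=\sum_lf_l\otimes x_l$ with disjoint positive $f_l$. Moreover $|s|=\sum_lf_l\otimes|x_l|$ and $\|b-|s|\|\le\|b-s\|$.

Second, let $b\in\mathcal C$ and let $R_1,\dots,R_N$ be band projections on $X'$ with sum $\id$. Then there is a net of decompositions $b=\sum_ib_i^\gamma$, with $b_i^\gamma\in\mathcal C$, such that
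\begin{equation}\label{split}
\|(b_i^\gamma)'f-b'R_if\|\to0\qquad(f\in X').
\end{equation}
It suffices to consider $b=h\otimes x$. For real $f_1,\dots,f_N\in X'$, the Riesz--Kantorovich formula gives
\[
\sum_i(R_if_i)(x)\le\Big(\bigvee_if_i\Big)(x)=\sup\Big\{\sum_if_i(\xi_i):\xi_i\ge0,\ \sum_i\xi_i=x\Big\}.
\]
By the Hahn--Banach theorem, $(R_i'x)_i$ is therefore the weak* limit of a net of positive decompositions $(\xi_i^\gamma)_i$ of $x$ in $X$. Take $b_i^\gamma:=h\otimes\xi_i^\gamma$.

By the first fact we may assume that $v,t_k\in\mathcal C$ and $u=\sum_iu_i$, where $u_i=g_i\otimes y_i$, the $y_i$ are positive, and the $g_i$ are positive and disjoint. Put $a:=\sum_kt_k$. Choose band projections $P_i$ on $X'$ with sum $\id$ and $P_ig_i=g_i$.

Fix $\eta>0$. We have $\sum_kt_k'g_i=a'g_i$. Approximating each $t_k'g_i$ from below by Freudenthal's theorem, and passing to a common refinement, we obtain finitely many band projections $Q_j$ on $X'$ with sum $\id$, and scalars $\lambda_{ij}^k\ge0$, such that
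\begin{equation}\label{freud}
\sum_k\lambda_{ij}^k\le1,\qquad\Big\|t_k'g_i-\sum_j\lambda_{ij}^kQ_ja'g_i\Big\|\le\eta.
\end{equation}

Apply \eqref{split} to $a$ and $(P_i)$, and to $v$ and $(Q_j)$. This gives decompositions $(a_i^\gamma)$ and $(v_j^\gamma)$, which we may index by the same directed set. Define $a_{ij}^\gamma\in\mathcal C$ by $(a_{ij}^\gamma)'=Q_j(a_i^\gamma)'$. Then $\sum_{i,j}a_{ij}^\gamma=a$, and in norm
\[
u_ia_{ij}^\gamma v_j^\gamma=\big((v_j^\gamma)'Q_j(a_i^\gamma)'g_i\big)\otimes y_i\longrightarrow w_{ij}:=(v'Q_ja'g_i)\otimes y_i .
\]
By Lemma~\ref{key}, $\|\sum_{i,j}|D(w_{ij})|\|\le3M^2\|D\|\|u\|\|a\|\|v\|$.

Put $s_k:=\sum_{i,j}\lambda_{ij}^kw_{ij}$. By \eqref{freud}, $\sum_k|D(s_k)|\le\sum_{i,j}|D(w_{ij})|$ and $\|ut_kv-s_k\|\le\eta\|v\|\sum_i\|y_i\|$. Let $\eta\to0$.
\end{proof}

Splitting $u$ and $v$ into positive parts, we see that for arbitrary $u,v\in\Ar(X)$,
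\begin{equation}\label{local2}
\nu\big(t\mapsto D(utv)\big)\le48M^2\|D\|\|u\|\|v\|\quad\text{on }\Ar(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{nonatomic}]
Since $e_\alpha te_\alpha\to t$ in norm for $t\in\Ar(X)$, \eqref{local2} shows that $\nu(D|_{\Ar(X)})<\infty$. This proves (i).

For (ii), it follows as in Theorem~\ref{main} that the maps
\[
D_{\alpha\beta}(t):=e_\alpha D(t)+D(t)e_\beta-e_\alpha D(t)e_\beta\qquad(t\in\A)
\]
have uniformly bounded $\nu$. Identity \eqref{error} holds for $D_{\alpha\beta}$, with $e_\alpha$ acting on the left and $e_\beta$ on the right. Take the weak* limit in $\beta$ along an ultrafilter containing the tails of the net. The second term tends to $0$, and the first to $(a-e_\alpha a)y$ for some $y$ independent of $\alpha$. This tends weak* to $0$ with $\alpha$. Lemma~\ref{nu} now applies.
\end{proof}

For unital algebras no assumption on $X$ is needed. The next result contains \cite[Corollary~4.3]{Bl}.

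\begin{cor}
Let $\A$ be a closed Riesz subalgebra of $\Lr(X)$ containing $\Ar(X)$ and $\id$, and let $\Y$ be a dual Banach lattice $\A$-module. Suppose some bounded net $(s_\alpha)$ in $\Ar(X)$ satisfies $s_\alpha y\to\id\,y$ and $ys_\alpha\to y\,\id$ weak* $(y\in\Y)$. Then every bounded derivation $D:\A\to\Y$ is regular.
\end{cor}

\begin{proof}
Let $u=s_\alpha s_\beta$ and $v=s_\gamma s_\delta$. By \eqref{local2}, the maps
\[
t\mapsto uD(t)v=D(utv)-D(u)tv-utD(v)
\]
have uniformly bounded $\nu$ on $\A$. Their iterated weak* limit $t\mapsto\id\,D(t)\,\id$ is thus regular. It differs from $D$ by the regular map $t\mapsto D(\id)t+tD(\id)$.
\end{proof}

\begin{rem}
In \cite[Theorem~4.1]{Bl} one has a bounded net of positive projections $\sigma$ onto atomic sublattices, with $D(\sigma t\sigma)\to D(t)$ weak*, and versions of (1)--(6) are imposed on the compressions to the lattices $\sigma(X)$. Here too (4)--(6) can be deleted. Indeed, the estimate in Theorem~\ref{main} bounds $\nu(t\mapsto D(\sigma t\sigma))$ independently of $\sigma$, and Lemma~\ref{nu} applies.
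\end{rem}

\section{The case of arbitrary dual modules}

We now ask what remains for $\Lr(X)$ when (c) is dropped.

\begin{thm}\label{class}
Let $X$ be the direct sum of $n$ distinct spaces taken from $\ell_p$ $(1\le p<\infty)$ and $c_0$. The following are equivalent:
\begin{itemize}
\item[(i)] every bounded derivation from $\Lr(X)$ into a dual Banach lattice module is regular;
\item[(ii)] $n=1$, or $X$ is reflexive.
\end{itemize}
\end{thm}

\begin{proof}[Proof that (ii) implies (i)]
Let $D$ be a bounded derivation and let $X_1,X_2$ be summands of $X$, possibly equal. It suffices to show that
\begin{equation}\label{corner}
\Big\|\sum_c|D(t_c)|\Big\|\le3M^2\|D\|\|a\|,\qquad a:=\sum_ct_c,
\end{equation}
for every family of $m$ positive operators $t_c:X_1\to X_2$.

If $X=\ell_1$, identify it with the $\ell_1$-sum of $m$ copies of itself, with injections $\iota_c$ and coordinate maps $\pi_c$. Then $t_c=\pi_c(\iota_ct_c)\id$, where $\|\sum_c\pi_c\|=1$ and $\|\sum_c\iota_ct_c\|=\|a\|$. If $X=c_0$, use the $\ell_\infty$-sum. Then $t_c=\id(t_c\pi_c)\iota_c$, where $\|\sum_c\iota_c\|=1$ and $\|\sum_ct_c\pi_c\|=\|a\|$. In both cases Lemma~\ref{key} gives \eqref{corner}.

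Now let $X_1=\ell_p$ and $X_2=\ell_q$, with $1<p,q<\infty$. After adding zero operators, we may assume that $m$ is prime and that $c$ runs through the field $\mathbb F_m$. Give $\Omega:=\mathbb F_m^N$ the uniform probability measure, and let $\Delta_c$ be the operator on $\Omega$ with kernel
\[
m1_{\{i\cdot j=c\}}-1=\sum_{s=1}^{m-1}\omega^{s(i\cdot j-c)},
\]
where $\omega$ is a primitive $m$th root of unity. By orthogonality of characters, $\|\Delta_c\|_{L_2\to L_2}\le m|\Omega|^{-1/2}$. The kernel is bounded by $m$, so interpolation gives $\|\Delta_c\|_{L_q\to L_q}\to0$ as $N\to\infty$. By Fubini's theorem, $\Delta_c$ has the same norm on $L_q(\Omega;\ell_q)$ as on $L_q(\Omega)$. Splitting a unit vector $f\in L_p(\Omega;\ell_q)$ according to whether $\|f(j)\|>H$, we get
\[
\|\Delta_cf\|_{L_q(\Omega;\ell_q)}\le mH^{1-p}+H\|\Delta_c\|_{L_q\to L_q}\qquad(H>0).
\]
Hence the norm of $\Delta_c\otimes t_c:L_p(\Omega;\ell_p)\to L_q(\Omega;\ell_q)$ tends to $0$ as $N\to\infty$.

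Define a positive operator $b$ between the last two spaces by
\[
(bf)(i):=\frac m{|\Omega|}\sum_{j\in\Omega}t_{i\cdot j}f(j).
\]
It differs by $\sum_c\Delta_c\otimes t_c$ from the operator sending $f$ to the constant function $a\int f$. Thus $\|b\|\le\|a\|+o(1)$. Put
\[
u_if:=|\Omega|^{-1}f(i),\qquad b_{ij}:=1_{\{i\}}b1_{\{j\}},\qquad v_jx:=1_{\{j\}}x .
\]
Then $\|\sum_iu_i\|=\|\sum_jv_j\|=1$ and $u_ib_{ij}v_j=m|\Omega|^{-2}t_{i\cdot j}$. Since $L_p(\Omega;\ell_p)$ and $L_q(\Omega;\ell_q)$ are lattice isometric to $X_1$ and $X_2$, we may regard all these operators as positive elements of $\Lr(X)$. Lemma~\ref{key} yields
\[
\Big\|\sum_c\frac{m\,|\{(i,j):i\cdot j=c\}|}{|\Omega|^2}\,|D(t_c)|\Big\|\le3M^2\|D\|\|b\|.
\]
The coefficients tend to $1$ as $N\to\infty$, and \eqref{corner} follows.
\end{proof}

The same proof works for modules with the Levi property, and with $L_p[0,1]$ in place of $\ell_p$.

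For the converse we need a special ultrafilter. Fix $m\in\mathbb N$ and $1\le p<\infty$, and let $(x_j)$ be the unit vector basis of $\ell_p$. Partition $\mathbb N$ into sets $I_n$ with $|I_n|=n$. Let $\Gamma_n$ be the set of $m$-tuples $J=(j_1,\dots,j_m)$ of distinct elements of $I_n$, and let $\Gamma:=\bigcup_n\Gamma_n$.

\begin{lem}\label{ultra}
There is a free ultrafilter $\W$ on $\Gamma$ such that, for all positive operators $w_1,\dots,w_m$ on $\ell_p$,
\[
\lim_{J\to\W}\Big\|\sum_{c=1}^mw_cx_{j_c}\Big\|\le\Big\|\sum_{c=1}^mw_c\Big\|.
\]
\end{lem}

\begin{proof}
Let $\mathcal S$ be a finite set of positive operators and let $\eta>0$. It suffices to find infinitely many $J$ such that $\|\sum_cw_cx_{j_c}\|\le\|\sum_cw_c\|+\eta$ for all $w_1,\dots,w_m\in\mathcal S$.

Fix $N>m$. For all large $n$, the pigeonhole principle gives a set $A\subseteq I_n$ of size $N$ on which each function $j\mapsto\|wx_j\|$ $(w\in\mathcal S)$ varies by at most $1/N$. Below, $o(1)$ refers to $N\to\infty$ and is uniform in $n$. For every tuple $J$ from $A$,
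\begin{equation}\label{pth}
\sum_c\|w_cx_{j_c}\|^p\le\sum_c\|w_cx_{j_1}\|^p+o(1)\le\Big\|\sum_cw_c\Big\|^p+o(1).
\end{equation}
If $p=1$, we are done.

If $p>1$, let $\bar w$ be the sum of the operators in $\mathcal S$, and put $y_j:=\bar wx_j$. For $l\in A$,
\[
\sum_{j\in A}\|y_j\wedge y_l\|^p\le\Big\langle\sum_{j\in A}y_j,\,y_l^{p-1}\Big\rangle\le\|\bar w\|^pN^{1/p}=o(N).
\]
Averaging over the tuples from $A$, we find one with $\|y_{j_c}\wedge y_{j_d}\|=o(1)$ for all $c\ne d$. Now
\[
\sum_cw_cx_{j_c}\le\bigvee_cw_cx_{j_c}+\sum_{c<d}y_{j_c}\wedge y_{j_d},
\]
and $\|\bigvee_cw_cx_{j_c}\|^p$ is at most the left-hand side of \eqref{pth}.
\end{proof}

We treat at the same time the dual of the modified Tsirelson space $\mathsf T$ (see \cite{JoW} and \cite[Chapter~V]{CS}). We use only that $\mathsf T$ is reflexive, that its unit vectors form a normalized $1$-unconditional basis, and that
\begin{equation}\label{ts}
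\sum_{l=1}^n\|h_l\|\le2\Big\|\sum_{l=1}^nh_l\Big\|
\end{equation}
whenever $h_1,\dots,h_n\in\mathsf T$ have disjoint supports contained in $(n,\infty)$.

\begin{prop}\label{counter}
Let $1\le p<\infty$ and $X=\ell_p\oplus Y\oplus Z$, where $Y$ is an order complete Banach lattice, possibly zero. Assume that $Z=c_0$, or that $Z=\ell_\infty$ and $p>1$, or that $Z=\mathsf T'$ and $p=2$. Assume also that all regular operators $\ell_p\to Y$ and $Z\to\ell_p\oplus Y$ are compact. Then there is a bounded non-regular derivation from $\Lr(X)$ into a dual Banach lattice module.
\end{prop}

\begin{proof}
Put $\A:=\Lr(X)$ and fix $m$. Let $P$ and $Q$ be the band projections onto $Z$ and $\ell_p$ respectively.

\smallskip
$\bullet$ \emph{Two properties of $Z$.} Choose distinct unit vectors $z_J\in Z$ $(J\in\Gamma)$, with coordinate functionals $g_J$, so that those with $J\in\Gamma_n$ are supported beyond $\max\{n,|\Gamma_n|\}$. We claim that
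\begin{itemize}
\item[(Z1)] the map $S:(\bigoplus_n\ell_\infty(\Gamma_n))_{\ell_p}\to Z$, $\xi\mapsto\sum_J\xi_Jz_J$, has norm at most $8$;
\item[(Z2)] $\lim_{\W}\sum_{\alpha=1}^N\|u_\alpha'g_J\|\le3\|\sum_\alpha u_\alpha\|$ for all positive operators $u_1,\dots,u_N$ on $Z$.
\end{itemize}
Both are clear for $c_0$ and $\ell_\infty$, whose duals are AL-spaces. So let $Z=\mathsf T'$.

For a unit vector $h\in\mathsf T$, put $\rho_n:=\sum_{J\in\Gamma_n}|h(z_J)|$. By two applications of \eqref{ts}, any $s$ of the $\rho_n$ with $n>s$ have sum at most $4$. Hence the $2s$-th largest of the $\rho_n$ is at most $4/s$, while the largest is at most $2$. Thus $\sum_n\rho_n^2\le64$, which gives (Z1).

Next, let $h_1,\dots,h_N\in\mathsf T_+$ be supported beyond $(N+1)^N$, and let $h$ be their sum. Round the ratios $h_\alpha/h$ down to multiples of $1/N$. This divides the support of $h$ into at most $(N+1)^N$ sets $E_l$, with $h_\alpha\le h/N+\sum_l\lambda_{\alpha l}1_{E_l}h$, where $\lambda_{\alpha l}\ge0$ and $\sum_\alpha\lambda_{\alpha l}\le1$. By \eqref{ts}, $\sum_\alpha\|h_\alpha\|\le3\|h\|$. Since $u_\alpha'g_J\to0$ weakly, and hence coordinatewise, (Z2) follows.

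\smallskip
$\bullet$ \emph{The module.} Let $\mathcal B=\Lr(\A,\A')$ be the Banach lattice of regular bilinear forms on $\A\times\A$. It is the dual of Fremlin's tensor product $\A\otimes_{|\pi|}\A$ \cite{Fr}, and it is a dual Banach lattice module under
\[
(aB)(u,v):=B(ua,v),\qquad(Ba)(u,v):=B(u,av).
\]
By the Riesz--Kantorovich formula, for $u,v\ge0$,
\begin{equation}\label{RK}
|B|(u,v)=\sup\sum_{\alpha,\beta}|B(u_\alpha,v_\beta)|.
\end{equation}
Here the supremum is over finite positive decompositions $u=\sum u_\alpha$ and $v=\sum v_\beta$, and the sums increase under refinement. Let $\Y_m$ consist of the families $(B_\eps)_{\eps\in\{\pm1\}^m}$ in $\mathcal B$, with coordinatewise operations and the norm $\|\E|B_\eps|\|$. This is again a dual Banach lattice module, with $M=1$.

\smallskip
$\bullet$ \emph{The derivation.} Define positive functionals on $\A$ by
\[
\psi_c(s):=\lim_{J\to\W}g_J(Psx_{j_c})\qquad(1\le c\le m).
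\]
They vanish on compact operators, since $x_{j_c}\to0$ weakly if $p>1$, and $g_J\to0$ weak* if $Z=c_0$. Also $\sum_c\psi_c(s)\le m^{1/p}\|s\|$ for $s\ge0$. Put
\[
D_m(t)_\eps(u,v):=\sum_c\eps_c\,\psi_c\big(u(Pt-tP)v\big).
\]
This is the inner derivation $t\mapsto Pt-tP$ followed by a bimodule homomorphism, so $D_m:\A\to\Y_m$ is a derivation.

\smallskip
$\bullet$ \emph{An upper bound for $\|D_m\|$.} Let $\|t\|\le1$, and let $u=\sum u_\alpha$ and $v=\sum v_\beta$ be positive decompositions of positive contractions. Write $\hat u_\alpha:=Pu_\alpha P$ and $\hat v_\beta:=Qv_\beta Q$. We have $Pt-tP=Pt(\id-P)-(\id-P)tP$, and the operators $(\id-P)tP$ and $(\id-P-Q)v_\beta Q$ are compact. Therefore
\[
\big|\psi_c\big(u_\alpha(Pt-tP)v_\beta\big)\big|=|\psi_c(\hat u_\alpha t\hat v_\beta)|\le\psi_c(\hat u_\alpha|t|\hat v_\beta)=:r_{\alpha\beta c}.
\]
Clearly $\sum_{\alpha,\beta,c}r_{\alpha\beta c}\le m^{1/p}$. Choose $c(\alpha,\beta)$ maximizing $r_{\alpha\beta c}$. Then
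\[
\sum_{\alpha,\beta}\max_cr_{\alpha\beta c}\le\sum_\alpha\lim_{\W}\|\hat u_\alpha'g_J\|\cdot\lim_{\W}\Big\|\sum_\beta\hat v_\beta x_{j_{c(\alpha,\beta)}}\Big\|\le3 .
\]
The last step uses (Z2), together with Lemma~\ref{ultra} applied, for each $\alpha$, to $w_c:=\sum_{\beta:\,c(\alpha,\beta)=c}\hat v_\beta$. For scalars $\zeta_c$,
\begin{equation}\label{signs}
\E\Big|\sum_c\eps_c\zeta_c\Big|\le\Big(\sum_c|\zeta_c|^2\Big)^{1/2}\le\Big(\max_c|\zeta_c|\Big)^{1/2}\Big(\sum_c|\zeta_c|\Big)^{1/2}.
\end{equation}
Summing over $\alpha,\beta$, and using the Cauchy--Schwarz inequality and \eqref{RK}, we obtain $\|D_m\|\le\sqrt3\,m^{1/(2p)}$.

\smallskip
$\bullet$ \emph{A lower bound for $\nu(D_m)$.} Define positive operators $t_c:\ell_p\to Z$ by $t_c\xi:=S\big((\xi_{j_c})_{J\in\Gamma}\big)$, and regard them as elements of $P\A Q$. By (Z1) and H\"older's inequality, $\|\sum_ct_c\|\le8m^{1-1/p}$. Moreover $Pt_c-t_cP=t_c$, and $\psi_d(t_c)$ equals $1$ if $d=c$ and $0$ otherwise. So $D_m(t_c)_\eps(\id,\id)=\eps_c$, and $\|\sum_c|D_m(t_c)|\|\ge m$. Hence $\nu(D_m)\ge m^{1/p}/8$.

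Thus $\nu(D_m)/\|D_m\|\to\infty$, and \eqref{glue} is the required derivation.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) in Theorem~\ref{class}]
Suppose $n\ge2$ and $X$ is not reflexive. By Pitt's theorem, all bounded operators $\ell_p\to\ell_s$ $(s<p)$ and $c_0\to\ell_s$ are compact. So if $c_0$ is a summand, Proposition~\ref{counter} applies with $p$ the largest exponent present.

Otherwise $\ell_1$ is a summand. Then $X'=\ell_p\oplus Y\oplus\ell_\infty$, where $1<p<\infty$ and $Y$ is a sum of spaces $\ell_s$ with $s<p$. A regular operator $\ell_\infty\to\ell_p\oplus Y$ maps the unit ball into an order interval, so it is compact. The proposition therefore gives a derivation on $\Lr(X')$. Composing it with $t\mapsto t'$ and interchanging the two module actions, we obtain a bounded derivation on $\Lr(X)$. Since $\ell_p$ is reflexive, the operators $t_c:\ell_p\to\ell_\infty$ used above are adjoints of positive operators. Hence this derivation is not regular either.
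\end{proof}

\begin{rem}
Reflexivity is not enough in general, since Proposition~\ref{counter} applies to $X=\ell_2\oplus\mathsf T'$. Indeed, a non-compact operator $\mathsf T'\to\ell_2$ would carry some normalized block sequence to a sequence equivalent to the basis of $\ell_2$. But by \eqref{ts}, any $n$ normalized disjoint vectors of $\mathsf T'$ supported beyond $n$ have a sum of norm at most $2$.
\end{rem}

\begin{cor}\label{bc}
For $X=\ell_2\oplus c_0$, neither (b) nor (c) can be omitted from Theorem~\ref{main}.
\end{cor}

\begin{proof}
The algebra $\Lr(X)$ satisfies (a) and (b), so Theorem~\ref{class} shows that (c) is needed.

For (b), keep the notation of Proposition~\ref{counter}, with $p=2$. A positive operator $t$ on $X$ is compact if and only if $\|t-e_Ft\|\to0$, that is, if and only if $t\in\Ar(X)$. It follows that $\Ar(X)$ is an order ideal of $\Lr(X)$ containing $Q\Lr(X)P$. Hence
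\[
\A:=\{t\in\Lr(X):PtP,\ QtQ\in\Ar(X)\}
\]
is a closed Riesz algebra ideal with $\A\A\subseteq\Ar(X)$. The map
\[
\A\to L_1(\{\pm1\}^m),\qquad t\mapsto\big(D_m(t)_\eps(\id,\id)\big)_\eps,
\]
vanishes on $\Ar(X)$. It is therefore a derivation for the zero actions, which satisfy (c). Its norm is at most $\sqrt3\,m^{1/4}$, and it has $\nu\ge m^{1/2}/8$ because $t_c\in\A$. Now use \eqref{glue}.
\end{proof}

\begin{rem}
For $X=\ell_2\oplus c_0$, we may replace $\mathcal B$ in Proposition~\ref{counter} by the forms that vanish when either argument lies in $\Ar(X)$. They make up a weak*-closed order ideal and submodule, and thus a dual Banach lattice module annihilated by $\Ar(X)$. All the hypotheses (1)--(6) except (3) then hold. The derivation vanishes on $\Ar(X)$, in particular on every $q_i$, and it induces a non-regular derivation on $\Lr(X)/\Ar(X)$. So the condition on the module in \cite[Theorem~3.1]{Bl} cannot be dropped either.
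\end{rem}

\section{The non-shrinking case}

It remains to show that (a) is needed. By Theorem~\ref{nonatomic}, $\Ar(\ell_1)$ will not serve.

Let $\mathcal E$ be the edge set of the complete bipartite graph with two countably infinite sides. Let $X$ be the completion of $c_{00}(\mathcal E)$ under the norm
\[
\|w\|:=\sup\Big\{\sum_{e\in\mathsf M}|w(e)|:\mathsf M\subseteq\mathcal E\text{ is a matching}\Big\}.
\]
The unit vectors $\delta_e$ form a $1$-unconditional basis. The indicator of a non-empty matching is a functional of norm one, and the unit vectors at a common vertex span $c_0$ isometrically.

We use Egerv\'ary's theorem \cite[Theorem~17.1]{Sch} in the following form. If $w\ge0$ is supported on edges inside a finite vertex set $U$, there is $\lambda:U\to[0,\infty)$ such that $\sum_a\lambda(a)=\|w\|$ and $w(ab)\le\lambda(a)+\lambda(b)$ for every such edge $ab$.

\begin{thm}\label{nonshr}
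For this lattice $X$ there is a bounded non-regular derivation from $\Ar(X)$ into a dual Banach lattice module. Conditions (b) and (c) of Theorem~\ref{main} hold for this algebra and module.
\end{thm}

Fix $L\ge3$ and put $K:=4L$. For each $r\in\mathbb N$ there is a finite $L$-regular graph of girth greater than $r$ \cite{ES}. Passing to its bipartite double cover, we obtain such a graph $G_r$ which is bipartite, with $N_r$ vertices on each side. Place the graphs $G_r$ in $\mathcal E$ on disjoint vertex sets.

By K\H onig's theorem, we can give each edge $e$ of $G_r$ a \emph{colour} $i(e)\in\{1,\dots,L\}$ so that each colour class is a perfect matching. We shall also give it a \emph{label} $k(e)\in\{1,\dots,K\}$. Put
\[
x^r_{ik}:=N_r^{-1}\sum\{\delta_e:e\in G_r,\ i(e)=i,\ k(e)=k\},
\]
so that $\|\sum_kx^r_{ik}\|=1$.

\begin{lem}\label{girth}
The labels can be chosen so that, for every positive $t\in\Ar(X)$,
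\[
\limsup_{r\to\infty}\sum_{i=1}^L\Big\|\bigvee_{k=1}^Ktx^r_{ik}\Big\|\le4\|t\|.
\]
\end{lem}

\begin{proof}
By a \emph{pattern} we mean a finite vertex set $U$, together with matchings $\mathsf M_1,\dots,\mathsf M_L$ inside $U$ and maps $\gamma_i:\mathsf M_i\to\{1,\dots,K\}$. Given a pattern and labels, say that an edge $h$ \emph{fits} $e\in G_r$ if $h\in\mathsf M_{i(e)}$ and $\gamma_{i(e)}(h)=k(e)$.

Define a graph $H_r$ on the pairs $(x,a)$, where $x$ is a vertex of $G_r$ and $a\in U$. Join $(x,a)$ to $(y,b)$ if $xy$ is an edge of $G_r$ and some edge which fits $xy$ contains both $a$ and $b$; we allow $a=b$. For given $(x,a)$ and $y$ there is at most one such edge, and so there are at most two possibilities for $b$. Call $x$ \emph{bad} if there is a walk $(x_0,a_0),\dots,(x_r,a_r)$ in $H_r$ with $x_0=x$ and $x_{s+1}\ne x_{s-1}$ for all $s$. Let $\beta_r$ be the number of bad vertices.

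Choose the labels independently and uniformly at random, and fix a pattern and a vertex $x$. There are at most $L^r$ candidates for $(x_s)$, and by the girth condition each uses $r$ distinct edges. For each of them, the colours alone leave at most $|U|2^r$ candidates for $(a_s)$. Each of these prescribes the labels of all $r$ edges. So $x$ is bad with probability at most $|U|(2L/K)^r=|U|2^{-r}$, and $\sum_r\beta_r/N_r$ has finite expectation. There are countably many patterns. We can therefore fix labels such that $\beta_r/N_r\to0$ for every pattern.

Let $t\in\Ar(X)_+$. Since $e_Ft\to t$ in norm, we may assume that the range of $t$ is supported on the edges inside a finite set $U$. We may also assume $\|t\|\le1$. For each $r$, choose a matching $\mathsf M_i$ inside $U$ which norms $\bigvee_ktx^r_{ik}$, and let $\gamma_i(h)$ be an index $k$ at which the maximum is attained on $h$. This pattern depends on $r$. However, only finitely many patterns have vertex set $U$, so we still have $\beta_r/N_r\to0$. By construction,
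\begin{equation}\label{sum}
N_r\sum_i\Big\|\bigvee_ktx^r_{ik}\Big\|=\sum_{e\in G_r}\ \sum_{h\text{ fits }e}(t\delta_e)(h).
\end{equation}
Each inner sum is at most $\|t\delta_e\|\le1$. Thus the edges $e$ with a bad end contribute at most $L\beta_r$.

For a vertex $x$ of $G_r$, the sum of the vectors $t\delta_e$ over the edges of $G_r$ at $x$ has norm at most $1$. Egerv\'ary's theorem gives $\lambda(x,\cdot):U\to[0,\infty)$, with sum at most $1$, such that $(t\delta_e)(h)\le\sum_{a\in h}\lambda(x,a)$ whenever $x\in e$. Using both ends of $e=xy$, we get
\[
(t\delta_e)(h)\le\sum_{a,b\in h}\min\{\lambda(x,a),\lambda(y,b)\}.
\]
Let $H$ be the subgraph of $H_r$ induced by the pairs $(x,a)$ with $x$ not bad. The remaining part of \eqref{sum} is then at most the sum, over the edges of $H$, of the smaller of the values of $\lambda$ at the two ends.

Every non-empty subgraph of $H$ has a vertex of degree at most $2$. Otherwise, as a vertex has at most two neighbours with a given first coordinate, we could prolong a walk indefinitely with $x_{s+1}\ne x_{s-1}$, and its starting point would be bad. Delete vertices of degree at most $2$ one at a time, and charge each edge to the end deleted first. The sum in question is then at most $2\sum_{x,a}\lambda(x,a)\le4N_r$. So \eqref{sum} is at most $4N_r+L\beta_r$, as required.
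\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonshr}]
Fix labels as in the lemma and a free ultrafilter $\mathcal U$ on $\mathbb N$. Every $t\in\Ar(X)$ is compact, so the norm limit
\[
T_{ik}(t):=\lim_{r\to\mathcal U}tx^r_{ik}
\]
exists in $X$. The maps $T_{ik}$ are positive and satisfy $T_{ik}(st)=sT_{ik}(t)$. Moreover,
\begin{equation}\label{two}
\sum_i\Big\|\bigvee_k|T_{ik}(t)|\Big\|\le4\|t\|,\qquad\sum_i\Big\|\sum_k|T_{ik}(t)|\Big\|\le L\|t\|.
\end{equation}

Let $\Y_L$ consist of the families $(y_{i,\eps})$ in $X''$, indexed by $1\le i\le L$ and $\eps\in\{\pm1\}^K$, with the norm
\[
L^{-1/2}\sum_i\big\|\E|y_{i,\eps}|\big\|.
\]
Let $s\in\Ar(X)$ act on the left by $s''$ in each coordinate, and on the right by zero. This is a dual Banach lattice module with $M=1$. It satisfies (c) because $e_Fa\to a$ in norm for $a\in\Ar(X)$, and the same fact gives (b).

The map
\[
D_L(t):=\Big(\sum_k\eps_kT_{ik}(t)\Big)_{i,\eps}
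\]
is a left module homomorphism, and hence a derivation. By \eqref{signs} and the arithmetic--geometric mean inequality,
\[
\E\Big|\sum_k\eps_kT_{ik}(t)\Big|\le\frac{\sqrt L}2\bigvee_k|T_{ik}(t)|+\frac1{2\sqrt L}\sum_k|T_{ik}(t)|.
\]
Together with \eqref{two}, this gives $\|D_L\|\le5/2$.

Finally, let $f_{ik}\in X'$ be the indicator of the edges of $\bigcup_rG_r$ with colour $i$ and label $k$. Let $z_1,\dots,z_L$ be distinct unit vectors at a common vertex, and put $t_k:=\sum_if_{ik}\otimes z_i\ge0$. Each $\sum_kf_{ik}$ is the indicator of a matching, so $\|\sum_kt_k\|=1$. We have $T_{il}(t_k)=0$ for $l\ne k$, and $T_{ik}(t_k)=c_{ik}z_i$ with $c_{ik}\ge0$ and $\sum_kc_{ik}=1$. Therefore $\sum_k|D_L(t_k)|=(z_i)_{i,\eps}$, which has norm $\sqrt L$. Thus $\nu(D_L)\ge\sqrt L$, and \eqref{glue} gives the required derivation.
\end{proof}

The lattice in Theorem~\ref{nonshr} is not reflexive. We have not determined whether the conclusion of Theorem~\ref{nonatomic}(i) holds for every reflexive non-atomic Banach lattice.

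\end{document}
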